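\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbf{T}}
\newcommand{\U}{\mathbf{U}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\SA}{\mathbf{SA}}
\newcommand{\LCP}{\mathbf{LCP}}
\newcommand{\lce}{\mathrm{lce}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\head}[1]{\smallskip\textbf{#1}}

\title{Optimal Time and Space Construction of Sparse Suffix Arrays\\ and LCP Arrays for Read-Only Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A sparse suffix array lists $b$ chosen suffixes of a string of length $N$ in lexicographic order, and the case $b=N$ is the ordinary suffix array.
For a read-only string and any choice of suffixes, we construct this array and its LCP array deterministically with $O(1)$ extra words.
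The time is $O(N)$ for integer alphabets of size $N^{O(1)}$.
It is $O(N+\min\{b\log b,N\log\sigma\})$ if the string has $\sigma$ distinct characters that can only be compared.
Both bounds are optimal.
Linear time with $O(1)$ extra words was known for $b=N$ and alphabets of size $O(N)$ [Goto, PSC 2019; Li, Li, and Huo, Inf.\ Comput.\ 2022].
For arbitrary sets of suffixes, the best deterministic algorithm takes $O(N\log_b N)$ time and $O(b)$ extra words, and requires $b=\Omega(\log^2N)$ [Kosolobov and Sivukhin, CPM 2024].
For $b=N$, we also construct the LCP array alone within the same bounds, with no separate space for the suffix array.
\end{abstract}

\section{Introduction}

The suffix array~\cite{MM} records the lexicographic order of the suffixes of a string, and the LCP array records how long a prefix each suffix shares with its predecessor in that order.
When only $b$ suffixes are of interest, their \emph{sparse} versions take $b$ words each and can replace the sparse suffix tree~\cite{KU}.
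These arrays are used because they are small, so one would like to build them in no more space than they finally occupy.

We are given a read-only string of length $N$ and an array of $b$ distinct positions, and we must sort the array by the suffixes starting at those positions.
We use the word RAM with words of $w=\ceil{\log N}$ bits, so an entry of the array need not have any spare bit.
An algorithm is \emph{in-place} if it writes only to its output arrays and to $O(1)$ further words.
An \emph{integer alphabet} is a subset of $[1,N^{O(1)}]$.
In a \emph{general alphabet}, the only operation on characters is a constant-time comparison.
With $\sigma$ the number of distinct characters, let
\[
 t(N,b)=\begin{cases}
 N&\text{for integer alphabets,}\\
 N+\min\{b\log b,\;N\log\sigma\}&\text{for general alphabets.}
 \end{cases}
\]
We give deterministic in-place algorithms that run in $O(t(N,b))$ time for every $b$.
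This is optimal for $b\ge2$ when characters are read one at a time: comparing two suffixes may require $\Omega(N)$ reads, and the problem includes sorting $b$ strings of length about $N/b$.

\head{Suffix array construction.}
Franceschini and Muthukrishnan~\cite{FM} sorted all suffixes in-place in $O(N\log N)$ time for general alphabets.
Goto~\cite{Goto} reached $O(N)$ time for an alphabet $[1,\sigma]$ all of whose characters occur, and Li et al.~\cite{LLH} independently did so for alphabets $[1,O(N)]$.
Both linear time algorithms use induced sorting and look up bucket pointers by character, which ties them to alphabets of linear size.
The case $b=N$ of Theorem~\ref{thm:main} extends linear time to polynomial alphabets, and it improves the time for general alphabets to $O(N\log\sigma)$.

\head{Sparse suffix array construction.}
With $O(b)$ extra words and an integer alphabet, linear time was achieved by a Monte Carlo algorithm of Gawrychowski and Kociumaka~\cite{GK} and a Las Vegas algorithm of Birenzwige et al.~\cite{BGP}.
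Kosolobov and Sivukhin~\cite{KS} gave a deterministic algorithm for $b=\Omega(\log^2N)$ with time $O(N\log_bN)$, which is linear only for $b=N^{\Omega(1)}$.
Prezza~\cite{Prezza} gave an in-place Monte Carlo algorithm with $O(N+b\log^2N)$ expected time, but it overwrites the string.
Our algorithm needs no randomness, no writing to the string, and no restriction on $b$.
To our knowledge, the deterministic $O(N)$ bound for all $b$ and the $O(N+b\log b)$ bound for general alphabets are new even if $O(b)$ extra words are allowed.

We first show that $O(b\log b)$ \emph{bits} of workspace suffice, using one algorithm for large $b$ and another for small $b$.
The former cuts the string so that its substrings of a fixed length form an acyclic graph, and samples positions while sweeping that graph.
The latter avoids comparisons whose results follow from earlier ones.
We then remove the workspace by a recursion that halves the length of the string at each step.

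\head{Suffix array and LCP array construction.}
Goto~\cite{Goto} also built both full arrays in-place in linear time, under the same assumption on the alphabet.
Theorem~\ref{thm:both} does so in $O(t(N,b))$ time for every $b$.
Building the full LCP array \emph{alone} is harder, since only $N+O(1)$ words are then available.
Prezza~\cite{Prezza} solved this problem in $O(N\log N)$ expected time for a writable string.
Theorem~\ref{thm:lcp} solves it deterministically in $O(t(N,N))$ time for a read-only string.

\head{Organization.}
Section~\ref{sec:pre} fixes notation and collects tools.
Section~\ref{sec:frame} presents the algorithms that use a small workspace.
Sections~\ref{sec:sa} and~\ref{sec:lcp} derive the in-place constructions.
Two implementation lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

Indices start at $0$, and $\T[i\dots j)$ denotes $\T[i]\cdots\T[j-1]$.
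The input $\T$ has length $N\ge2$ and ends with a unique smallest character.
Arithmetic and bit operations on $O(1)$ words take constant time.
For positions $i\ne j$ of the string under discussion, $\lce(i,j)$ is the length of the longest common prefix of the suffixes starting at $i$ and $j$.
For a set $P$ of positions, $\SA_P$ lists $P$ in \emph{suffix order}, that is, in the lexicographic order of the corresponding suffixes.
We set $\LCP_P[0]=0$ and $\LCP_P[i]=\lce(\SA_P[i-1],\SA_P[i])$ for $i>0$.
The subscript is omitted if $P=[0,N)$.

A string $W$ has \emph{period} $p$ if $W[i]=W[i+p]$ whenever both sides are defined.
If two substrings with period $p$ overlap in at least $p$ positions, their union has period $p$.
We use the periodicity lemma in the following standard form.

\begin{lemma}[\cite{FW}]\label{lem:fw}
If a string with period $p$ and a string with period $q$ have a common substring of length $p+q$, then both have period $\gcd(p,q)$.
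\end{lemma}

\begin{lemma}[\cite{CP,Cro}]\label{lem:tools}
The largest suffix and the smallest period of a read-only string over a general alphabet can be found in linear time with $O(1)$ words.
\end{lemma}

Franceschini et al.~\cite{FMP} showed that $r$ keys in $[0,r^{O(1)}]$ can be sorted in $O(r)$ time with $O(1)$ extra words, using only reads and swaps of the keys.
Hence $r$ distinct $h$-bit numbers can be sorted in-place in $O(2^h)$ time: we use their algorithm if $r^2>2^h$, and heapsort otherwise.
The next lemma is a variant of their method of gaining space from sorted numbers.

\begin{lemma}\label{lem:pack}
Let the low $h$ bits of $r$ consecutive cells hold distinct numbers, where $r$ exceeds a suitable constant.
In $O(2^h)$ time and in-place, we can sort the numbers and \emph{pack} them so that $\floor{\frac12\log r}-1$ of these bits become free in each cell.
The packed numbers can be read sequentially, or unpacked, in $O(r)$ time.
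\end{lemma}
\begin{proof}
Let $g=\floor{\frac12\log r}$.
After sorting, one index determines the leading bits of all numbers, so these $r$ bits can be reused.
In them we write, bit by bit, how many numbers begin with each of the $2^g$ possible $g$-bit prefixes.
This takes $O(\sqrt r\log r)$ bits.
A scan of the counts recovers all prefixes, so the other $g-1$ prefix bits of each cell are free.
To unpack, we restore those bits first and the leading bits last.
\end{proof}

\section{Sorting Framework with Small Workspace}\label{sec:frame}

Packing $\Theta(m)$ positions yields $\Theta(m)$ \emph{fields} of $\Theta(\log m)$ bits, each accessible in constant time.
A field is much shorter than a word when $m$ is small.
This section shows that such a workspace suffices.
Let $\U$ be a read-only string of length $n=O(N)$ over the alphabet of $\T$, except that its last character may be $-\infty$ or $+\infty$.
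We assume that the last character occurs only once.

\begin{lemma}\label{lem:core}
Let $2\le m\le n$, and let $p_1,p_2,\dots$ be at most $m$ distinct positions of $\U$, each readable in constant time.
With $O(m)$ fields of $O(\log m)$ bits and $O(1)$ words, we can list the indices $i$ in the suffix order of the $p_i$.
We also obtain a structure that, given $i\neq j$, $p_i$, and $p_j$, returns $\lce(p_i,p_j)$ in $O(n/m)$ time.
The construction takes $O(n+\min\{m\log m,n\log\sigma\})$ time for general alphabets, and $O(n)$ time for integer alphabets if $m\ge\sqrt N$.
\end{lemma}

In the proof, we extend $\U$ by infinitely many copies of its last character.
This changes neither the order nor the common prefixes of the suffixes starting in $[0,n)$.

\subsection{Sort Many Suffixes}

Suppose that $m^5>n$, so a position fits in a field.
Let $\tau=\ceil{n/m}$ and $\ell=4\tau$.
The \emph{context} of a position $x$ is $C(x)=\U[x\dots x+\ell)$.
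The algorithm has four steps.
\begin{enumerate}
\item Cut $\U$ into $O(m)$ pieces.
\item Move $O(m)$ tokens through the pieces, giving each a label and a successor.
\item Sort the labels.
\item Sort the suffixes from the sorted labels.
\end{enumerate}
Naming overlapping substrings and jumping over periodic regions are familiar from synchronizing and partitioning sets~\cite{KK,BGP,KS}.
Those sets sample all occurrences of a context consistently.
Our sampling in Step~2 is consistent only among occurrences that may have to be compared.
Step~1 uses a decycling set of the de Bruijn graph~\cite{Myk}; see~\cite{CHP} for an earlier construction of such sets from lexicographic order.

\head{Step 1:}
A position $y$ is \emph{high} if $\U[y\dots y+3\tau)$ is its own largest suffix.
A position $x$ is a \emph{peak} if $x+\tau$ is high and no position in $[x,x+\tau)$ is high.
It is \emph{periodic} if $C(x)$ has a period at most $\tau$, and it is a \emph{stop} if it is a peak or periodic.
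These three properties of $x$ depend only on $C(x)$.

Let $Z\subseteq[0,n)$ consist of $0$, the non-periodic peaks, and all $x\ge1$ such that exactly one of $x-1$ and $x$ is periodic.
Note that $n-1\in Z$.
For consecutive $z,z'\in Z$, we call $[z,z')$ a \emph{piece}.
A piece is of one of two kinds.
A \emph{periodic piece} is a maximal interval of periodic positions.
A \emph{non-periodic piece} contains no periodic position, and $z'$ is the first stop after $z$.

\begin{lemma}\label{lem:cut}
We have $|Z|=O(m)$, and the pieces and their kinds can be found in $O(n)$ time with $O(m)$ fields.
\end{lemma}

The proof is in Appendix~\ref{app:cut}.
The purpose of the stops is the following property.

\begin{lemma}\label{lem:dag}
Consider the graph whose vertices are the distinct contexts, with an arc $C(y)\to C(y+1)$ whenever $y+1$ is not a stop.
This graph is acyclic.
\end{lemma}
\begin{proof}
A cycle spells a two-sided infinite string $V$ that repeats a finite string and has no stop.
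A position at which the largest infinite suffix of $V$ starts is high.
There are no peaks, so consecutive high positions $y<y'$ satisfy $y'-y\le\tau$.
As $y$ is high, it follows that $V[y\dots y+2\tau)\ge V[y'\dots y'+2\tau)$.
Since $V$ repeats, all these strings equal one string $W$.
Consecutive such occurrences of $W$ overlap in at least $\tau$ positions.
Thus the smallest period of $W$ is at most $\tau$ and is a period of $V$.
Every position of $V$ is then a stop, a contradiction.
\end{proof}

We write $C\prec C'$ if the graph has a nonempty path from $C$ to $C'$.
This is a strict partial order, and $C(y)\prec C(y')$ whenever $y<y'$ lie in the same non-periodic piece.

\head{Step 2:}
A \emph{token} is born at a position $x$, moves to the right, and dies at a position $y\ge x$.
Its \emph{label} is $\U[x\dots y+\ell)$, and its \emph{successor} is a token born at $y$.
Every token belongs to a \emph{family}.
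The initial family has one token born at each position of $Z\cup\{p_1,p_2,\dots\}$.
The token at $n-1$ has label $C(n-1)$ and no successor, and no other token has its context.

A token born in a periodic piece $[z,z')$ dies at $z'$ immediately, and its successor is the initial token of $z'$.
By Lemma~\ref{lem:fw}, all contexts in the piece have the same smallest period.
The label follows this period up to its last character, which breaks it.

The other tokens are \emph{live}.
We partition them into \emph{teams}, initially by context.
The tokens of a team always belong to one family, have moved equally far, and have read the same string, where a token born at $x$ and now at $y$ has read $\U[x\dots y+\ell)$.

A \emph{cursor} is a position holding live tokens, and the \emph{head} of a piece is its leftmost cursor.
Only heads move, and a head picks up the tokens waiting at each position that it reaches.
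Consider the bipartite graph joining every team to the cursors that hold its tokens.
All cursors of a connected component have the same context.
A component is \emph{ready} if all its cursors are heads.
A \emph{round} on a ready component with $k$ cursors and $t$ tokens does the following.
\begin{enumerate}
\item[(a)] If $t\ge2k$, all $t$ tokens die.
One token is born at each of the $k$ cursors and becomes the successor of those that died there.
The $k$ new tokens form a new family and a single team.
\item[(b)] Every token of the component moves one position to the right.
Each team is split according to the last character of the new context.
\item[(c)] Every token that has left its piece $[z,z')$ dies at $z'$.
Its successor is the initial token of $z'$.
\end{enumerate}
We perform rounds until no live token remains.

\begin{lemma}\label{lem:tokens}
There are $O(m)$ tokens, and they make $O(n)$ moves in~(b) altogether.
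For two distinct tokens of one family, either their labels have a mismatch, or their labels are equal and their successors are distinct tokens of one family.
\end{lemma}
\begin{proof}
When (a) creates $k$ tokens, the number of live tokens drops by at least $k$.
Hence no more tokens are created than there were initially.
In~(b), at most $2k$ tokens move while $k$ heads advance.
The heads advance at most $n$ times in total, so there are at most $2n$ moves.

Two initial tokens with different contexts have a mismatch.
If they have the same periodic context, their labels follow the same periodic string and deviate from it exactly at their last characters, so the labels are equal or have a mismatch.
If the labels are equal, the successors are distinct initial tokens.

In all remaining cases, the two tokens start in one team and move together.
If they are ever separated, the separating characters form a mismatch of their labels.
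Otherwise they die together, because (a) kills whole teams and the condition in~(c), reaching a stop, depends only on the context.
Their labels are then equal.
Their successors are born at different positions, and both belong to the new family in case~(a) or to the initial family in case~(c).
\end{proof}

It remains to find ready components.
We keep a list of the cursors of each piece, and lists of the tokens of each cursor and each team.
For a head $y$, the procedure $\mathit{Advance}(y)$ runs a graph search from $y$, with one addition.
Before scanning the tokens of a discovered cursor $y'$, it repeatedly calls $\mathit{Advance}$ on the head of the piece of $y'$ until that head is $y'$.
When the search ends, the procedure performs a round on what it has found.

The context of a nested call strictly precedes that of its caller in $\prec$.
By Lemma~\ref{lem:dag}, the searches on the call stack therefore have distinct contexts.
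They are disjoint, occupy $O(m)$ fields in total, and never move a token found by a suspended search.
A nested call can add tokens to a cursor only by bringing a head to it, which cannot happen once the cursor has been scanned.
Thus every search ends with an entire ready component.
Apart from nested calls, its time is proportional to the number of tokens found, and each of these dies in~(a) or moves in~(b).
Calling $\mathit{Advance}$ while any head exists thus completes Step~2 in $O(n)$ time, excluding the splitting of teams.

We obtain the initial partition by contexts through $\ell$ successive splits of the initial family, one per character.
The sets split during the whole step then have total size $O(m\ell+n)=O(n)$.
For integer alphabets with $m\ge\sqrt N$, a character has $O(1)$ digits in base $m$.
A reusable table of $m$ buckets splits a set in linear time, without ordering the parts.
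For general alphabets, repeated three-way partitioning at the median splits $t$ tokens into parts of sizes $t_i$ in $O(t+\sum_it_i\log(t/t_i))$ time~\cite{MS}.
This is $O(t\log\sigma)$.
Moreover, the logarithms charged to any one token telescope to $O(\log m)$.
The total is $O(n+\min\{m\log m,n\log\sigma\})$.

\head{Step 3:}
Recording the proper splits gives a compacted trie of the labels of each family, except that labels from periodic pieces are truncated to their contexts.
The tries have $O(m)$ nodes in total.
We rank the $O(m)$ characters that are branching characters or last characters of labels, by radix sort or by the partitioning above.
A radix sort then orders the children of all nodes.

Consider the labels $L$ that begin with the same periodic context, whose smallest period we find by Lemma~\ref{lem:tools}.
Let $c$ be the last character of $L$.
We give $L$ the key $(0,|L|,c)$ if $c$ is smaller than the character predicted by the period, and $(1,-|L|,c)$ otherwise.
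The keys are ordered as the labels are, and distinct labels $L,L'$ share exactly $\min\{|L|,|L'|\}-1$ leading characters.
Since $|L|=O(m^5)$, one radix sort handles all such labels in $O(m)$ time.

We now have each family sorted by label, together with the common prefix lengths of neighbours.
The \emph{name} of a token is the rank of its pair (family, label) among the distinct pairs.
A range minimum structure~\cite{BF} returns the common prefix length of any two labels of one family in constant time.

\head{Step 4:}
A head always carries exactly one token that is an initial token of $Z$ or was created in~(a).
Hence these tokens form a single chain under the successor relation, and every successor lies on it.
The names along the chain form a string of length $O(m)$ over $[0,O(m))$.
We build its suffix array, inverse suffix array, and LCP array with range minima, in $O(m)$ time and fields~\cite{KSB,Kasai,BF}.

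Take two initial tokens and follow their successors while the names agree.
By Lemma~\ref{lem:tokens}, we pass over equal substrings of $\U$ and arrive at two tokens of one family whose labels have a mismatch.
This is the first mismatch of the two suffixes.
Consequently, a radix sort on the pairs (name, rank of the chain suffix at the successor) puts the $p_i$ in suffix order.
One query on the chain and one on the labels give $\lce(p_i,p_j)$ in constant time.
This proves Lemma~\ref{lem:core} for $m^5>n$.

\subsection{Sort Few Suffixes}

Suppose that $m^5\le n$.
We can now afford $O(m^5)$ time for bookkeeping, but we cannot store $m$ positions.
We insert the suffixes one by one into a tree.
The parent of $k>1$ is an index $\pi(k)<k$ maximizing $\lambda_k=\lce(p_k,p_{\pi(k)})$.
We store $\pi(k)$ and $\floor{\lambda_k/\delta}$, where $\delta=\ceil{n/m^2}$, in $O(1)$ fields.

By the choice of $\pi(k)$, we have $\lce(p_k,p_j)=\min\{\lambda_k,\lce(p_{\pi(k)},p_j)\}$ for all other $j<k$.
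By induction, $\lce(p_i,p_j)$ is the minimum of the values $\lambda$ on the tree path from $i$ to $j$.
The stored values determine it up to an error less than $\delta$, and a direct comparison gives the exact value.
A query thus takes $O(m+\delta)=O(n/m)$ time, and $O(m^2)$ queries take $O(n)$ time.
This is enough to sort the suffixes once the tree is complete.

\head{Find the parent.}
We use a blind search, as in~\cite{FG}.
We scan $j'=2,\dots,k-1$ while keeping a candidate $j$, initially $1$.
With $d=\lce(p_j,p_{j'})$, we replace $j$ by $j'$ if $\U[p_k+d]=\U[p_{j'}+d]$.
If $\lce(p_k,p_j)<d$, the two candidates are equally good.
Otherwise both match at least $d$ characters, and $j'$ is better exactly when the test succeeds.
So the last candidate is a valid $\pi(k)$.
All insertions together use $O(m^2)$ queries.

\head{Compute $\lambda_k$.}
We charge comparisons to unions of classes known to be equal, an idea used in~\cite{GKRW}.
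Graphs of substring equations, in which closed walks certify periodicity, appear in~\cite{Bille,GK}.

Let $\Delta=\ceil{n/m}$.
We match the suffixes at $p_k$ and $p_{\pi(k)}$ in blocks of $\Delta$ characters.
For every $i\le k$, a field holds the number $t_i$ of blocks matched so far between $p_i$ and $p_{\pi(i)}$.
For $s\in\{3,4\}$, these numbers implicitly define an undirected graph $G_s$ on $[0,n)$ with the edges
\[
 \{p_i+x,\;p_{\pi(i)}+x\}\qquad(1<i\le k,\quad 0\le x\le(t_i-s)\Delta).
\]
Vertices connected in $G_s$ start equal substrings of length $s\Delta$.
Shifting a path of $G_4$ to the right by any amount in $[0,\Delta]$ gives a path of $G_3$.

Call a vertex \emph{crowded} if its component in $G_3$ has two vertices in the same interval $[j\Delta,(j+1)\Delta)$ for some $j$.
The substring of length $3\Delta$ at a crowded vertex has a period less than $\Delta$.

Suppose that $t=t_k$ blocks have been matched.
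If $t<3$, we compare the next block directly.
Otherwise, let $u=p_k+(t-2)\Delta$ and $v=p_{\pi(k)}+(t-2)\Delta$.
If $u$ and $v$ are connected in $G_3$, or if both are crowded, we accept the next block without reading it.
If neither condition holds, we compare the block directly.
Skipping is clearly correct for connected vertices.
For two crowded vertices, the substrings of length $3\Delta$ have periods less than $\Delta$ and agree on their first $2\Delta$ characters, so they are equal by Lemma~\ref{lem:fw}.
The first mismatch is thus found by a direct comparison, and it gives $\lambda_k$.

We test the conditions by breadth-first searches from $u$ and $v$, each stopping as soon as it finds two vertices in one interval.
A search stores at most $m$ vertices, in a table indexed by interval.
For each vertex it keeps only the interval of its parent in the search, and the index $i$ and direction of the edge used.
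The exact position is recovered in $O(m)$ time by adding the shifts $\pm(p_i-p_{\pi(i)})$ along the search path.
Degrees are at most $2m$, so a search takes $O(m^3)$ time, $O(m)$ fields, and $O(1)$ words.
The searches for all $O(m^2)$ blocks take $O(m^5)=O(n)$ time.

\begin{lemma}\label{lem:few}
Over all insertions, only $O(m)$ blocks are compared directly.
\end{lemma}
\begin{proof}
Disregard the first three and the last two blocks of each insertion, and consider any other directly compared block.
Both this block and the next one match.
Just before the comparison, $u$ and $v$ are not connected in $G_3$, and one of them, say $u$, is not crowded.

At that moment, the vertices $u-x$ for integers $0\le x\le\Delta/2$ lie in distinct components of $G_4$.
Indeed, shifting a path between $u-x$ and $u-x'$ by $x$ and by $x'$ would connect $u$ in $G_3$ to both $u-d$ and $u+d$, where $0<d=|x-x'|\le\Delta/2$.
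Two of these three vertices share an interval, so $u$ would be crowded.
Also, $u-x$ is not connected to $v-x$ in $G_4$, since a shift by $x$ would connect $u$ and $v$ in $G_3$.

After the two blocks are matched, $G_4$ contains all edges $\{u-x,v-x\}$.
Each of more than $\Delta/2$ components has then been joined to some other component, so the number of components has dropped by at least $\Delta/4$.
This number starts at $n$ and never increases, and the drop caused by any one block is counted at most twice.
Hence there are at most $8n/\Delta\le8m$ such comparisons.
\end{proof}

The direct comparisons take $O(m\Delta)=O(n)$ time.
This completes the proof of Lemma~\ref{lem:core}.

\section{Optimal Time and Space Construction of Sparse Suffix Arrays}\label{sec:sa}

\begin{theorem}\label{thm:main}
Let $\T$ be a read-only string of length $N$, and let an array $\A$ of $b$ words hold any set $P$ of $b$ positions.
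Then $\A$ can be transformed into $\SA_P$ deterministically and in-place.
The time is $O(N)$ for integer alphabets and $O(N+\min\{b\log b,N\log\sigma\})$ for general alphabets.
\end{theorem}

By packing half of $\A$, we can sort the other half with Lemma~\ref{lem:core}.
Two obstacles prevent us from simply recursing on the packed half.
Each recursive step could cost $\Theta(N)$ time, and no workspace would remain for comparing the two sorted halves.
We overcome both by recursing on the positions in a window of half the length.
Their order is determined by a shorter string.
Moreover, membership in the window accounts for one bit of every position, and these bits can record in advance how the two parts interleave, as in a level of a wavelet tree~\cite{GGV}.

\subsection{Shorten the String}

Let $I=[a,a+L)$.
If $a+3L\ge N$, the \emph{local string} of $I$ is $\T[a\dots N)$.
Otherwise, it is $\T[a\dots a+3L)\#$, where $\#\in\{-\infty,+\infty\}$ is chosen so that the suffixes starting in $I$ have the same order as in $\T$.
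We index a local string by the positions of $\T$.
It has length $O(L)$ and is described by $O(1)$ words.
The next lemma shows that a suitable $\#$ exists for every interval that we use.

\begin{lemma}\label{lem:local}
Given a local string $\U$ of $I$ and an interval $I'\subset I$ of half the length, we can find a local string of $I'$ in $O(|I|)$ time and in-place.
\end{lemma}
\begin{proof}
Let $I'=[a',a'+L')$ and $f=a'+3L'$.
We may assume that $f<N$, so the last character of $\U$ is at position $f$ or later.
Compute the smallest period $p$ of $W=\U[a'+L'\dots f)$ and the first $e\ge f$ with $\U[e]\ne\U[e-p]$.
Such an $e$ exists because the last character is unique.
Choose $\#=-\infty$ if $\U[e]<\U[e-p]$, and $\#=+\infty$ otherwise.

The truncation affects the comparison of $i<j$ in $I'$ only if $\U[j\dots f)$ also occurs at $i$.
Then $d=j-i<L'$ is a period of $W$, so $p$ divides $d$ by Lemma~\ref{lem:fw}.
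The first mismatch in $\U$ is therefore between $\U[e-d]=\U[e-p]$ in the suffix at $i$ and $\U[e]$ in the suffix at $j$.
Our choice of $\#$ gives the same outcome.
\end{proof}

\subsection{Sort the Suffixes in an Interval}\label{sec:level}

A recursive step receives an interval $I=[a,a+2^h)$, its local string, and $m=|P\cap I|$.
The low $h$ bits of $\A[0\dots m)$ hold the offsets $p-a$ for $p\in P\cap I$.
The task is to put the offsets in suffix order without changing any higher bit.
Initially $a=0$, $h=w$, and $m=b$.
If $m$ is below a suitable constant, we compare the suffixes directly in $O(2^h)$ time.
Otherwise, we proceed as follows.
\begin{enumerate}
\item Separate the positions in a window $I'$ of length $2^{h-1}$ from the others.
\item Sort the others, and record how the two parts interleave.
\item Sort the positions in $I'$ recursively.
\item Merge the two parts.
\end{enumerate}

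\head{Step 1:}
We choose $c\in[0,2^{h-1}]$ such that $I'=[a+c,a+c+2^{h-1})$ contains $r\ge m/2$ of the positions; the choice is specified in Section~\ref{sec:impl}.
We replace each offset $x$ by $(x-c)\bmod2^h$.
The leading bit of the new $h$-bit value is $0$ exactly for the positions in $I'$, and for them the low $h-1$ bits are the offset in $I'$.
We swap these values into $\A[0\dots r)$.
The leading bits of all $m$ values are now implied by $r$ and can be reused.

\head{Step 2:}
We pack the low $h-1$ bits of $\A[0\dots r)$ by Lemma~\ref{lem:pack}.
Let $q=\floor{\varepsilon m}$ for a small constant $\varepsilon>0$.
The freed bits suffice for $O(1)$ lists of $q$ entries and for running Lemma~\ref{lem:core} on the local string with parameter $2q+1$.
A list entry consists of a cell index and the $O(\log m)$ bits removed from that cell by packing, so the position it stands for can be read in constant time.

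We enumerate all $m$ suffixes in order, in batches of $q$.
To find the next batch, we go through the cells in $O(1)$ chunks of at most $q$, keeping the $q$ smallest suffixes seen so far that exceed the last suffix of the previous batch.
For each chunk, one call of Lemma~\ref{lem:core} sorts the union of the chunk, the kept suffixes, and that last suffix, whose position we hold in a word.
The whole enumeration makes $O(1)$ calls.

When the suffix of rank $j$ is reported, we set the leading bit of the $h$-bit value in $\A[j]$ to $0$ if the suffix starts in $I'$, and to $1$ otherwise.
We call these $m$ bits the \emph{guide}.
After each batch, its members outside $I'$ are swapped, in order, into the next cells of $\A[r\dots m)$.
Only the low $h-1$ bits are moved.
A table recording which list entry occupies each target cell lets us do this in $O(q)$ time.
At the end we unpack $\A[0\dots r)$.

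\head{Step 3:}
We apply Lemma~\ref{lem:local} and recurse on $I'$ and $\A[0\dots r)$.
The recursion uses only the low $h-1$ bits, so the guide survives.

\head{Step 4:}
We interleave the low $h-1$ bits of $\A[0\dots r)$ and $\A[r\dots m)$, keeping the order within each part.
The first part goes to the cells with guide bit $0$, and the second to those with guide bit $1$.
Each cell then holds the $h$-bit value of the suffix of its rank, and adding $c$ modulo $2^h$ restores the offsets.
The following lemma is proved in Appendix~\ref{app:merge}.

\begin{lemma}\label{lem:merge}
The interleaving takes $O(m\log m)$ time with $O(1)$ extra words, or $O(m)$ time with $O(\sqrt m)$ extra words.
\end{lemma}

Apart from the interleaving and the recursive call, a step takes
\begin{equation}\label{eq:level}
O\bigl(2^h+\min\{m\log m,\,2^h\log\sigma\}\bigr)\quad\text{or}\quad O\bigl(2^h+\sqrt N\log N\bigr)
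\end{equation}
time for general or integer alphabets, respectively.
For the second bound, we use the general version of Lemma~\ref{lem:core} when $2q+1<\sqrt N$.

\subsection{In-place Implementation of the Recursion}\label{sec:impl}

We give two versions of the recursion and use the first to make room for the second.

\head{Basic version.}
We choose $c\in\{0,2^{h-1}\}$ so that $I'$ is a half of $I$ with at least $m/2$ positions, and we interleave with $O(1)$ words.
No stack is needed.
All intervals are dyadic, so $I'$ determines $I$ and $c$.
Local strings are used only on the way down.
On the way up, we recompute $m$ and $r$ from $b$ in $O(bw)$ time, because the size of each subproblem is the number of zeros in the guide of its parent.
There are at most $w$ recursive steps, and the interval lengths sum to $O(N)$.
This version is thus in-place and takes $O(N+b\log^2N)$ time for either kind of alphabet.

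\head{Balanced version.}
Suppose that $O(\sqrt N)$ extra words are available.
We keep a stack in them and interleave in linear time.
We choose $c$ so that $r=\ceil{m/2}$.
Such a $c$ exists, because the counts for $c=0$ and $c=2^{h-1}$ sum to $m$, and increasing $c$ by one changes the count by at most one.
We find it in $O(2^h)$ time by sorting the offsets numerically and sliding the window.
Now both $2^h$ and $m$ decrease geometrically, and summing~\eqref{eq:level} over at most $w$ steps gives $O(t(N,b))$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=\ceil{N^{2/3}}$.
If $b\le2s$, the basic version takes $O(N)$ time.
Otherwise, we first move the $s$ largest suffixes of $P$ to the end of $\A$, in any order.
To do so, we run Steps~1 and~2 of the basic version once, but we neither write the guide nor swap the batches.
Instead, the free leading bit of each cell marks whether its own suffix is among the $s$ largest.
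After unpacking, we move the marked entries to the end of each of the two parts, restore the leading bits, and undo the shift by $c$.
One rotation then brings the marked entries together at the end of $\A$.

Packing these $s$ cells frees $\Omega(s)$ fields of $\Theta(\log N)$ bits, which is more than the $O(\sqrt N)$ words that the balanced version needs.
We sort the first $b-s$ cells with that version.
Finally, we unpack the last $s$ cells and sort them with the basic version in $O(N+s\log^2N)=O(N)$ time.
\end{proof}

\section{Optimal Time and Space Construction of LCP Arrays}\label{sec:lcp}

Suppose that $m$ cells hold positions in suffix order and that $\Omega(m)$ fields of $\Omega(\log m)$ bits are free elsewhere.
Then we can \emph{convert} the cells into LCP values in $O(t(N,m))$ time.
We divide them into $O(1)$ sufficiently small chunks and process the chunks from right to left.
For each chunk, we apply Lemma~\ref{lem:core} to $\T$, the chunk, and the position preceding it in the order, if there is one.
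We then overwrite the chunk from right to left with the answers for adjacent pairs.
A query needs only its own two positions, which are still intact when it is asked.

\head{Both arrays.}
Let $\B$ be the output array for $\LCP_P$.
For constant $b$ we compare the suffixes directly, and otherwise we do the following.
\begin{enumerate}
\item Compute $\A=\SA_P$ by Theorem~\ref{thm:main} and copy it to $\B$.
\item Pack $\A$, and use the freed bits to convert $\B$ into $\LCP_P$.
\item Unpack $\A$ and sort it again by Theorem~\ref{thm:main}.
\end{enumerate}
Giving up the suffix array for space and rebuilding it later is also the strategy of~\cite{Goto}.

\begin{theorem}\label{thm:both}
For a read-only string of length $N$ and any set $P$ of $b$ positions given in $\A$, both $\SA_P$ and $\LCP_P$ can be computed deterministically and in-place in $O(t(N,b))$ time.
\end{theorem}

The two arrays yield the sparse suffix tree in $O(b)$ further time and words.

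\head{The LCP array alone.}
Let $b=N$, and suppose that $\A$ is the only array.
We gain space by compressing a finished part of the LCP array.
A value $\LCP[i]$ with $i>0$ is \emph{irreducible} if the characters cyclically preceding positions $\SA[i-1]$ and $\SA[i]$ differ.
K\"arkk\"ainen et al.~\cite{KMP} proved that the irreducible values sum to $O(N\log N)$.
Let $\theta=2^{\floor{w/2}}$.

\begin{lemma}\label{lem:diff}
Over all $i$ with $\LCP[i],\LCP[i+1]\ge\theta$, the difference $\LCP[i+1]-\LCP[i]$ takes $O(\sqrt N\log N)$ distinct values.
\end{lemma}
\begin{proof}
If neither value is irreducible, the three suffixes involved are preceded by the same character.
Extending them by that character gives three consecutive suffixes again and increases both values by one.
Repeating this, we reach a pair with the same difference that contains an irreducible value of at least $\theta$.
There are $O(N\log N/\theta)$ such entries, and each belongs to at most two pairs.
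\end{proof}

Let $H=2\floor{N/4}$.
The algorithm has four steps.
\begin{enumerate}
\item Compute $\A=\SA$ and save $\SA[H-1]$. Pack $\A[H\dots N)$ and convert $\A[0\dots H)$.
\item With the same workspace, encode $\A[0\dots H)$ so that $\Omega(N)$ of its words become free.
\item Unpack $\A[H\dots N)$, sort it by Theorem~\ref{thm:main}, and convert it using the freed words.
\item Decode $\A[0\dots H)$.
\end{enumerate}

Only Steps~2 and~4 need explanation.
We divide $\A[0\dots H)$ into pairs $(x,y)$ of adjacent entries, and the pairs into groups of $2^{\floor{3w/4}}$.
The code of a pair is a two-bit tag followed by the first applicable item below.
\begin{itemize}
\item If $x<\theta$ or $y<\theta$, one such value in $\floor{w/2}$ bits and the other value in $w$ bits. Two of the tags serve this case.
\item If an earlier pair of the group has the same difference, its index in the group and $x$.
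\item Otherwise, $x$ and $y$ in $2w$ bits.
\end{itemize}
A radix sort of the differences finds the codes of a group in $O(N^{3/4})$ time and words.
The \emph{gain} of a pair is $2w$ minus the length of its code.
It is at least $w/4-2$ in the first two cases and $-2$ in the last.
By Lemma~\ref{lem:diff}, the last case occurs $O(\sqrt N\log N)$ times per group, so the total gain is $\Omega(Nw)$.

A first pass finds a prefix of the sequence of pairs with maximum total gain, and we encode only this prefix.
Its codes are concatenated and aligned with the right end of its cells, which frees $\Omega(N)$ words on the left.
By maximality, every suffix of this prefix has nonnegative gain, so no code starts to the left of its own pair.
We can therefore encode the groups from right to left, copying each to the workspace first, without damaging earlier groups.
For the same reason, we can decode the pairs from left to right without damaging unread codes.
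Decoding refers only to pairs already decoded, so it takes $O(N)$ time and $O(1)$ words.

\begin{theorem}\label{thm:lcp}
The LCP array of a read-only string of length $N$ can be computed deterministically with $N+O(1)$ words, including the output.
The time is $O(N)$ for integer alphabets and $O(N\log\sigma)$ for general alphabets.
\end{theorem}

\appendix
\section{Appendix}

\subsection{Find the Pieces}\label{app:cut}

We prove Lemma~\ref{lem:cut}.
By definition, two peaks are more than $\tau$ apart.
If $x<x'\le x+2\tau$ are both periodic, their contexts overlap in at least $2\tau$ positions, so all positions between them are periodic by Lemma~\ref{lem:fw}.
Maximal periodic intervals are thus more than $2\tau$ apart, and $|Z|=O(1+n/\tau)=O(m)$.
It remains to process each block $[a,a+\tau)$ of positions in $O(\tau)$ time with $O(1)$ words.

\head{Periodic positions.}
Every context starting in the block contains $W=\U[a+\tau\dots a+3\tau)$.
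We compute the smallest period $p$ of $W$.
If $p>\tau$, no position of the block is periodic.
Otherwise, by Lemma~\ref{lem:fw}, a position of the block is periodic exactly when its context has period $p$.
We find these positions by extending the period of $W$ in both directions inside $\U[a\dots a+5\tau)$.

\head{Peaks.}
It suffices to find the first high position, if any, in a given range of $\tau$ positions in $O(\tau)$ time.
Indeed, only the first high position $y$ of $[a+\tau,a+2\tau)$ can give a peak $y-\tau$ in the block, and a second search in $[y-\tau,y)$ decides whether it does.

Let $\mu(i)$ be the starting position of the largest suffix of $\U[i\dots i+3\tau)$, which Lemma~\ref{lem:tools} finds in $O(\tau)$ time.
If $\mu(i)=i$, then $i$ is high.
No $y\in[i,\mu(i))$ is high, since $\U[y\dots i+3\tau)$ has a larger proper suffix, and the mismatch witnessing this lies within $\U[y\dots y+3\tau)$.
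So we start at the left end $i$ of the range and apply $\mu$ until we reach a fixed point or leave the range.

We claim that two moves $i<i'=\mu(i)<i''=\mu(i')$ advance by more than $\tau$, so two applications suffice.
Suppose not, and let $d=i''-i'$ and $e=i+3\tau$.
Then $i'+2d\le e$.
By the definition of $i''$, there is a position $j<i'+3\tau$ such that $\U[i'\dots j)$ has period $d$ and $\U[j]>\U[j-d]$.
We have $j\ge e$, because $\U[i'\dots e)$ is its own largest suffix.
Hence the suffix at $i'+2d$ agrees with the suffix at $i''=i'+d$ until it reaches $j$, where it is larger.
This contradicts $i''=\mu(i')$.
\qed

\subsection{Interleave along a Guide}\label{app:merge}

We prove Lemma~\ref{lem:merge} by adapting standard merging methods.
The guide bits stay where they are, and only the low bits move.

\head{With $O(1)$ words.}
For $d=\ceil{\log m},\dots,1$, we process the aligned segments of length $2^d$, the last of which may be shorter.
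The invariant is that each segment holds exactly the items destined for it, arranged as $XY$, where $X$ comes from the first part and $Y$ from the second.
Counting guide bits splits them as $X_1X_2Y_1Y_2$, where $X_1$ and $Y_1$ are destined for the first $2^{d-1}$ cells.
Rotating $X_2Y_1$ into $Y_1X_2$ by three reversals establishes the invariant for $d-1$.
Each value of $d$ costs $O(m)$ time.

\head{With $O(\sqrt m)$ words.}
Let $s=\ceil{\sqrt m}$.
We regard the array as $\floor{m/s}$ slots of $s$ cells followed by a remainder, and we add five slots in the workspace.
Following the guide, we take the next item from the appropriate part and append it to the current output block.
Each output block of $s$ items is written to an empty slot, that is, one with no output and no unread input.
When a new block is needed, all earlier output blocks are full, and the unread items form at most two intervals.
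So at most four slots are partly filled, at most $\floor{m/s}+4$ are nonempty, and an empty slot exists.
We keep a list of the empty slots and tables linking blocks and slots.
At the end, one block swap per output block puts it in its final place.
The total time is $O(m)$.
\qed

\end{document}
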